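\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

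\title{Modules over Motivic Ring Spectra without Alterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elmanto and Kolderup showed that, once the exponential characteristic is inverted, every motivic module category on a field is the category of modules over a motivic $\mathcal{E}_\infty$-ring spectrum. Their argument rests on the dualizability of smooth varieties, and through it on Gabber's refinement of de Jong's alterations. We prove the theorem, dualizability included, without alterations or resolution of singularities. By induction on the dimension, the obstruction to dualizability is local on valuations and vanishes for ruled function fields. A computation with Artin--Schreier extensions shows that no other case has to be considered.
\end{abstract}
\maketitle

\section{Introduction}

R\"ondigs and \O stv\ae r \cite{RO} proved that Voevodsky's motives over a field of characteristic zero are the modules over the motivic cohomology spectrum. Versions in characteristic $p$, with $p$ inverted, were given in \cite{HKO,CD15}, and versions for other kinds of correspondences in \cite{Ga,BF}. Elmanto and Kolderup \cite{EKo} then isolated the notion of a \emph{motivic module category} $\gamma^*:\SH(k)\rightleftarrows\scrM:\gamma_*$, recalled in Definition~\ref{def:mmc}, and proved the following general statement.

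\begin{theorem}[See \S\ref{ss:end}]\label{thm:main}
Let $k$ be a field of exponential characteristic $e$, and let $\Lambda\subseteq\mathbf{Q}$ be a subring containing $1/e$. Let $\scrM$ be a motivic module category on $k$, and put $R=\gamma_*\gamma^*\one$. Then $\gamma^*$ induces an equivalence of presentably symmetric monoidal stable $\infty$-categories
\[
\Mod_{R_\Lambda}(\SH(k))\simeq\scrM_\Lambda .
\]
\end{theorem}

The case $\Lambda=\ZZ[1/e]$ is \cite[Theorem 1.1]{EKo}. Together with the case $\Lambda=\ZZ_{(\ell)}$ it is \cite[Theorem 5.2]{EKo}. The proof given there has a formal part, which can be shortened by using \cite[Proposition 5.29]{MNN}, and it quotes one geometric result.

\begin{theorem}[See \S\ref{ss:end}]\label{thm:dual}
For every smooth $k$-scheme $U$ of finite type, $(\Sigma^\infty_\TT U_+)_\Lambda$ is strongly dualizable in $\SH(k)_\Lambda$.
\end{theorem}

This result carries the whole difficulty. It also cannot be bypassed, since Theorem~\ref{thm:main} implies it (Remark~\ref{rem:converse}). The proofs of Theorem~\ref{thm:dual} known to us all compare $U$ with smooth projective varieties. In characteristic zero one can use Hironaka's theorem \cite{Ri,RO}. For perfect fields, Riou \cite[Corollary B.2]{LYZ} uses Gabber's theorem on alterations of degree prime to $\ell$ \cite{ILO}, which builds on de Jong's work \cite{dJ}, on moduli of stable curves, and on the desingularization of logarithmic schemes with group actions. Elmanto and Khan \cite{EKh} reach all fields by proving invariance under perfection.

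We give a direct proof that needs none of these theorems and constructs no smooth model of anything. It has three steps.
\begin{enumerate}
\item Attach to a function field $L/k$ a spectrum $\Ob(L/k)$ that measures the failure of dualizability. If these spectra vanish in lower transcendence degree, then $\Ob(K(z)/k)=0$ for perfect $K$, by homotopy invariance (Lemma~\ref{lem:generic}).
\item Under the same hypothesis, show that the vanishing of $\Ob(L/k)$ is equivalent to a condition on the henselizations of $L$ at its valuations (Proposition~\ref{prop:local}).
\item Show that, up to extensions which transfers can handle, each henselization is a union of henselizations of fields $K(z)$ (Proposition~\ref{prop:ruled}).
\end{enumerate}
The results we quote are listed in Section~\ref{sec:prelims}. The deepest is the projection formula for projective morphisms. It takes the place of Atiyah duality for smooth projective varieties, which the earlier proofs need as well. Unlike those proofs, ours does not show that smooth projective varieties generate $\SH(k)_\Lambda$, a fact that Theorem~\ref{thm:main} does not require.

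Several ingredients are borrowed. The formal argument of Section~\ref{sec:mmc} is a variant of that in \cite{RO,MNN,EKo}. Step (2) adapts Deligne's method \cite{De} of confining an obstruction to closed points by enlarging the ground field. Motivic forms of Deligne's theorems were obtained by Cisinski \cite{Ci} for $h$-motives, and by Jin and Yang \cite{JY} under desingularization hypotheses. Transfers play the same role as in Riou's proof. Step (3) is a special case of Kuhlmann's theorems on stability and henselian rationality \cite{K1,K2}; see also Temkin \cite[\S6]{Te}. We prove this case in full, using the normal form of \cite[Lemma 4.2]{K2} and descent by a trace as in \cite[\S14]{KV}. What is new, as far as we know, is that steps (1) and (2) allow this elementary statement to replace desingularization.

\subsection{Overview}
\begin{itemize}
\item Section~\ref{sec:prelims} states the facts we use about motivic spectra and valued fields.
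\item Section~\ref{sec:mmc} shows that Theorems~\ref{thm:main} and~\ref{thm:dual} are equivalent.
\item Section~\ref{sec:val} carries out step (3). It involves no homotopy theory.
\item Section~\ref{sec:fields} carries out steps (1) and (2) and proves the two theorems.
\end{itemize}

\subsection{Conventions and notation}
Schemes are quasi-compact and quasi-separated, and we write a ring in place of its spectrum. If $e>1$ we also write $p$ for $e$. We put $\TT=\mathbf{A}^1/(\mathbf{A}^1\setminus0)$ and write $\one$ for a monoidal unit. For $B\in\SH(X)$ and an $X$-scheme $Y$, we let $\Gamma(Y,B)$ be the spectrum of maps from $\one$ to the pullback of $B$ to $Y$. Pullbacks are often left out of the notation.

If $\scrC$ is a presentably symmetric monoidal stable $\infty$-category, $\scrC_\Lambda$ is the full subcategory of objects on which the integers invertible in $\Lambda$ act invertibly. The localization $E\mapsto E_\Lambda=E\otimes\one_\Lambda$ is symmetric monoidal and commutes with colimit-preserving functors.

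\section{Preliminaries}\label{sec:prelims}

\subsection{Motivic spectra}
None of the following facts depends on desingularization. For the first two, which we need over non-Noetherian schemes, see \cite[Appendix C]{Ho}.
\begin{enumerate}
\item[(S1)] The objects $\TT^{\otimes m}\otimes\Sigma^\infty_\TT W_+$, with $m\in\ZZ$ and $W$ smooth over $X$, are compact generators of $\SH(X)$. Each $\Gamma(-,B)$ is a Nisnevich sheaf on smooth $X$-schemes. The functors $f_*$ commute with smooth base change.
\item[(S2)] \emph{Continuity.} If $X=\lim X_i$ is a cofiltered limit with affine transition maps and $B\in\SH(X_{i_0})$, then $\colim\Gamma(X_i,B)\simeq\Gamma(X,B)$.
\item[(S3)] \emph{Projection formula.} If $g$ is a projective morphism of Noetherian schemes of finite dimension, then $g_*B\otimes E\to g_*(B\otimes g^*E)$ is an equivalence for all $B$ and $E$ (\cite{Ay}, \cite[Theorem 2.4.50]{CD19}).
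\item[(S4)] \emph{Purity.} If $Z\subseteq U$ is a closed immersion of smooth schemes over a field, with trivial normal bundle of rank $c$, then $U/(U\setminus Z)\simeq\TT^{\wedge c}\wedge Z_+$ \cite[\S3, Theorem 2.23]{MV}.
\item[(S5)] \emph{Transfer.} Let $Y$ be an $\mathbf{F}_p$-scheme, and let $h\colon Y'\to Y$ be the zero scheme in $\mathbf{A}^1_Y$ of a monic polynomial of degree $d$. Then multiplication by $d^2$ on $\one_Y$ factors through the unit $\one_Y\to h_*\one$.
\end{enumerate}
For (S5), \cite[Proposition 2.2.5]{EKh} gives such a factorization of $d_\epsilon=d+\lfloor d/2\rfloor(\langle-1\rangle-1)$. The relation $(\langle-1\rangle-1)^2=0$ holds in the Grothendieck--Witt ring of $\mathbf{F}_p$, and hence among endomorphisms of $\one$ \cite{Mo}. Thus $d^2=d_\epsilon(2d-d_\epsilon)$.

We also use the descent spectral sequence $H^s(X,\pi_t\mathscr{F})\Rightarrow\pi_{t-s}\mathscr{F}(X)$ of a Zariski sheaf of spectra on a Noetherian scheme of finite dimension \cite{BG}.

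\begin{lemma}\label{lem:criterion}
Let $f\colon U\to\Spec k$ be smooth and let $P=\Sigma^\infty_\TT U_+$. If $\Gamma(k,f_*\one\otimes E)\to\Gamma(U,E)$ is an equivalence for $E=P_\Lambda$, then $P_\Lambda$ is strongly dualizable in $\SH(k)_\Lambda$.
\end{lemma}

\begin{proof}
We have $f_*f^*\simeq\uHom(P,-)$, so the map in question is obtained by applying $\Gamma(k,-)$ to the composite
\[
\uHom(P,\one)\otimes P_\Lambda\to\uHom(P_\Lambda,\one_\Lambda)\otimes P_\Lambda\to\uHom(P_\Lambda,P_\Lambda).
\]
The identity of $P_\Lambda$ therefore lifts to the middle term. Such a lift is a coevaluation \cite[III.1]{LMS}.
\end{proof}

\subsection{Valued fields}
An extension of valued fields is \emph{immediate} if it changes neither the value group nor the residue field. The following facts are classical; see \cite{EP} and \cite[Chapter VI]{ZS}. All our valued fields contain $k$, and the valuations are trivial on $k$.
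\begin{enumerate}
\item[(V1)] A valuation on a field of finite transcendence degree over $k$ has finite rank. Coarsenings and algebraic extensions of henselian valuations are henselian.
\item[(V2)] A subfield $F$ of a henselian field lies in a smallest henselian subfield $F^h$. This field is immediate over $F$, and its valuation ring is the henselization of that of $F$. If $F'/F$ is algebraic, then $F'^h=F^hF'$. In a valued algebraic closure of $F$, the field $F^h$ consists of the separable elements fixed by all $F$-automorphisms that preserve the valuation.
\item[(V3)] If the valuation has rank one, then $F$ is dense in $F^h$.
\item[(V4)] \emph{Ostrowski's lemma.} The degree of a finite extension of henselian fields is the product of the ramification index, the residue degree, and a power of $e$.
\end{enumerate}

\section{Motivic module categories}\label{sec:mmc}

\begin{definition}[{\cite[Definition 3.1]{EKo}}]\label{def:mmc}
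A \emph{motivic module category on $k$} consists of a presentably symmetric monoidal stable $\infty$-category $\scrM$ and a symmetric monoidal functor $\gamma^*\colon\SH(k)\to\scrM$, subject to the condition that $\gamma^*$ has a conservative right adjoint $\gamma_*$ which preserves sifted colimits.
\end{definition}

Being exact, $\gamma_*$ then preserves all colimits. It is lax symmetric monoidal, so $R=\gamma_*\gamma^*\one$ is an $\mathcal{E}_\infty$-ring.

\begin{proposition}\label{prop:formal}
Theorem~\ref{thm:dual} implies Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
The adjunction restricts to one between $\scrC=\SH(k)_\Lambda$ and $\scrM_\Lambda$ with the same properties. We have $\gamma_*(\one_\Lambda)=R_\Lambda$ and $\Mod_{R_\Lambda}(\SH(k))=\Mod_{R_\Lambda}(\scrC)$. The counit $\gamma^*R_\Lambda\to\one_\Lambda$ is a map of $\mathcal{E}_\infty$-rings, so there is a symmetric monoidal functor
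\[
\Phi\colon\Mod_{R_\Lambda}(\scrC)\to\scrM_\Lambda,\qquad N\mapsto\gamma^*N\otimes_{\gamma^*R_\Lambda}\one_\Lambda .
\]
Its right adjoint $\Psi$ lifts $\gamma_*$, and hence is conservative and preserves colimits.

On a free module $R_\Lambda\otimes P$, the unit $\mathrm{id}\to\Psi\Phi$ is the case $B=\one_\Lambda$ of the projection map $\gamma_*B\otimes P\to\gamma_*(B\otimes\gamma^*P)$. If $P$ is strongly dualizable, this map is an equivalence, because it is obtained from $\gamma^*(-\otimes P^\vee)\simeq\gamma^*(-)\otimes(\gamma^*P)^\vee$ by passing to right adjoints. By (S1) and Theorem~\ref{thm:dual}, the free modules on such $P$ generate under colimits. So the unit is an equivalence. By a triangle identity $\Psi$ inverts the counit, which is then an equivalence too.
\end{proof}

\begin{remark}\label{rem:converse}
Conversely, let $f\colon U\to\Spec k$ be smooth, and let $\scrM\subseteq\SH(U)$ be the localizing subcategory generated by the image of $f^*$. This is a motivic module category with $\gamma^*=f^*$. Indeed, $f_*$ is conservative on $\scrM$ by construction, and it preserves colimits because $f^*$ preserves compact objects. If $\Phi$ is an equivalence, then $f_*\one\otimes E\simeq f_*f^*E$ for all $E\in\SH(k)_\Lambda$, and Lemma~\ref{lem:criterion} gives Theorem~\ref{thm:dual}.
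\end{remark}

\section{Henselian fields}\label{sec:val}

Call an extension of $k$ a \emph{prime-to-$e$ field} if all of its own finite extensions have degree prime to $e$. Such a field is perfect, and the property passes to algebraic extensions. In characteristic zero every field has it. This section proves the following.

\begin{proposition}\label{prop:ruled}
Let $M$ be a prime-to-$e$ field of finite transcendence degree $n$ over $k$, with a nontrivial henselian valuation that is trivial on $k$. There is a perfect field $k\subseteq K\subseteq M$, of transcendence degree $n-1$ over $k$, such that every finite subset of $M$ lies in $K(z)^h$ for some $z\in M$ transcendental over $K$.
\end{proposition}

\subsection{Setup}\label{ss:setup}
By (V1) the valuation has a coarsening of rank one. Passing to it keeps $M$ henselian and can only shrink the fields $K(z)^h$. We may thus assume that the valuation is a real absolute value $|\cdot|$, which we extend to an algebraic closure $\Omega$ of $M$.

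Lift a transcendence basis of the residue field over $k$ to $M$. The lifts are algebraically independent and generate a trivially valued field, so there are fewer than $n$ of them. Complete them to algebraically independent elements $t_1,\dots,t_{n-1}\in M$. Let $C$ be the algebraic closure of $k(t_1,\dots,t_{n-1})$ in $\Omega$, and put $K=C\cap M$. Then $K$ is perfect, and $M$ and $C$ are linearly disjoint over $K$. The field $\Omega$ has transcendence degree one over $C$ and has the same residue field as $C$. For $y\in\Omega$ put
\[
r(y)=\inf_{c\in C}|y-c| .
\]
Then $r(ay+b)=|a|\,r(y)$ for $a,b\in C$, and $r(z)=r(y)$ whenever $|z-y|<r(y)$.

Suppose that $e=p>1$ and that $C\subseteq N\subseteq\Omega$ is henselian. An Artin--Schreier extension $N(w)$, with $w^p-w=g$, depends only on $g$ modulo the group $\{v^p-v:v\in N\}$. By Hensel's lemma we may therefore change $g$ by any element of absolute value at most $1$. We may also drop a term in $C$, and replace a term $au^{pj}$ by $a^{1/p}u^j$ when $a\in C$ and $u\in N$. If all finite extensions of $N$ have $p$-power degree, then each separable one is a tower of Artin--Schreier extensions, since subgroups of finite $p$-groups are subnormal.

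We first find a generator over $C$, in two cases, and then descend it to $K$.

\subsection{The case \texorpdfstring{$|\Omega^\times|\ne|C^\times|$}{of a larger value group}}
The group $|C^\times|$ is divisible. So if $|y|\notin|C^\times|$ and $y\neq0$, the nonzero terms of a Laurent polynomial in $y$ have distinct absolute values. In particular $|C(y)^\times|=|C^\times|\times|y|^\ZZ$. Expanding inverses as geometric series and using (V3), we also see that $C[y^{\pm1}]$ is dense in $C(y)^h$.

\begin{lemma}\label{lem:value}
Let $y\ne0$ with $|y|\notin|C^\times|$, and let $C(y)^h\subseteq N\subseteq\Omega$ be a field with $|N^\times|=|C^\times|\times|y|^\ZZ$. Then $N$ is purely inseparable over $C(y)^h$.
\end{lemma}

\begin{proof}
Otherwise $N$ contains a nontrivial finite separable extension $N_1$ of $C(y)^h$. It is immediate, so by (V4) we have $e=p>1$ and its degree is a power of $p$. Hence $N_1$ is not contained in $H=\bigcup_{p\nmid m}C(y^{1/m})^h$. Since $[N_1(y^{1/m}):N_1]\le m$, the fields $N_1H$ and $H$ have the same value group, namely $|C^\times|\times|y|^{\ZZ_{(p)}}$.

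This group is divisible by every prime other than $p$. By (V4) all finite extensions of $H$ have $p$-power degree, so $N_1H$ contains an element $w\notin H$ with $w^p-w=g\in H$. By density and \S\ref{ss:setup} we may assume that $g$ is a finite sum $\sum_{p\nmid j}a_jy^{j/m}$ with $a_j\in C$ and $p\nmid m$, and then $|g|>1$. Thus $|w|^p=|g|=|a_j||y|^{j/m}$ for some $j$ prime to $p$. So $|w|$ lies outside the value group of $N_1H$, a contradiction.
\end{proof}

\subsection{The case \texorpdfstring{$|\Omega^\times|=|C^\times|$}{of equal value groups}}
In this subsection $\Omega/C$ is immediate. For $x\in\Omega\setminus C$ the infimum $r(x)$ is then not attained. We say that a statement holds \emph{for $c$ near $x$} if it holds for all $c\in C$ with $|x-c|$ close enough to $r(x)$. For a nonzero polynomial $f\in C[T]$, factorization into linear terms gives
\begin{equation}\label{eq:near}
|f(x)-f(c)|<|f(x)|=|f(c)|\qquad\text{for $c$ near $x$.}
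\end{equation}
So $1/f(x)$ is the sum of a geometric series in $C[x]$, and $C[x]$ is dense in $C(x)^h$. Moreover, every isometric $C$-automorphism $\sigma$ of $\Omega$ satisfies
\begin{equation}\label{eq:move}
|\sigma x-x|\le r(x),
\end{equation}
because $\sigma x-x=\sigma(x-c)-(x-c)$. We define $f_i\in C[T]$ by $f(T+S)=\sum_if_i(T)S^i$.

\begin{lemma}\label{lem:tower}
For $x\in\Omega\setminus C$, every finite separable extension of $C(x)^h$ in $\Omega$ has the form $C(y)^h$.
\end{lemma}

\begin{proof}
By (V4) all finite extensions of $C(x)^h$ have degree a power of $e$. By induction we may assume that $e=p>1$ and that the extension is generated by a root of $w^p-w=f(x)$, where by density $f\in C[T]$. For $c\in C$ put $u=x-c$. By \S\ref{ss:setup} we may replace $f(x)=\sum_if_i(c)u^i$ by
\[
g=\sum_{p\nmid j}a_j(c)u^j,\qquad a_j(c)=\sum_{m\ge0}f_{jp^m}(c)^{1/p^m}.
\]
For large $s$, each $a_j(c)^{p^s}$ is a polynomial in $c$. By \eqref{eq:near}, $|a_j(c)|$ is constant for $c$ near $x$, whereas $|u|$ takes infinitely many values. Choose $c$ so that the nonzero terms of $g$ have distinct absolute values. We have $g\ne0$, since the extension is nontrivial.

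Let $\sigma$ be an isometric $C(g)$-automorphism of $\Omega$. By \eqref{eq:move}, $\sigma u=u(1+\varepsilon)$ with $|\varepsilon|<1$. For $j$ prime to $p$ we have $|(1+\varepsilon)^j-1|=|\varepsilon|$. Hence $0=|\sigma g-g|=|g||\varepsilon|$, and $\sigma x=x$. As $dg/dx\ne0$, the element $x$ is separable over $C(g)$, so $x\in C(g)^h$ by (V2). With $w^p-w=g$ we obtain $C(x)^h(w)=C(w)^h$.
\end{proof}

\begin{lemma}\label{lem:change}
Let $y\in\Omega$ with $r=r(y)>0$, and let $z\in C(y)^h$.
\begin{enumerate}
\item If $|z-y|<r$, then $C(z)$ is dense in $C(y)^h$. Hence $C(y)^h$ is purely inseparable over $C(z)^h$.
\item If $C(z)^h=C(y)^h$ and $r(z)=r$, then $|z-ay-b|<r$ for some $a,b\in C$ with $|a|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $0<\theta<1$ with $|z-y|\le\theta r$. Then $|(z-c)/(y-c)-1|\le\theta$ for all $c\in C$, so $|\varphi(z)-\varphi(y)|\le\theta|\varphi(y)|$ for all $\varphi\in C(T)$. By (V3), every $v\in C(y)^h$ is therefore within $\theta|v|$ of an element of $C(z)$. Repeating this with the difference proves density. The second claim follows from (V2), since an isometry that fixes $C(z)$ fixes its closure.

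(2) Choose $f\in C[T]$ with $|z-f(y)|<r$. After adding a small multiple of $T$ we may assume $f_1\ne0$. By (1), applied to the generator $z$, the field $C(f(y))$ is dense in $C(y)$.

Suppose that $t\in\Omega$ satisfies $|t|\le r$ and $f(y+t)=f(y)$. Then $|y+t-c|=|y-c|$ for all $c\in C$, so $y\mapsto y+t$ defines an isometric $C$-embedding $C(y)\to\Omega$. It fixes a dense subfield, so $t=0$. As $f_1(y)\neq0$, all roots of $\sum_{i\ge1}f_i(y)S^{i-1}$ thus have absolute value greater than $r$. It follows that $|f_i(y)|r^i<|f_1(y)|r$ for $i\ge2$. By \eqref{eq:near} we get, for $c$ near $y$,
\[
|f(y)-f(c)-f_1(c)(y-c)|\le\max_{i\ge2}|f_i(c)||y-c|^i<|f_1(c)|\,r .
\]
Put $a=f_1(c)$ and $b=f(c)-ac$. Then $|a|r=r(f(y))=r(z)=r$. So $|a|=1$ and $|z-ay-b|<r$.
\end{proof}

\subsection{Descent}
\begin{proof}[Proof of Proposition~\ref{prop:ruled}]
The given finite set lies in a finitely generated extension $K\subsetneq F\subseteq M$. As $K$ is perfect, $F$ is finite and separable over some $K(x)$. Put $N=(FC)^h=F^hC$. Every $M$-automorphism of $\Omega$ is an isometry and preserves both $C$ and $N$.

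It suffices to find $z\in M\cap N$ such that $N$ is purely inseparable over $C(z)^h$. Indeed, $z$ is then transcendental over $K$, and for some power $q$ of $e$ linear disjointness gives
\[
F^q\subseteq M\cap K(z)^hC=K(z)^h .
\]
Hence $F\subseteq K(z^{1/q})^h$, and $z^{1/q}$ lies in the perfect field $M$.

We claim that we may assume there is a $y\in N$ with $r(y)>0$ and the following two properties.
\begin{enumerate}
\item[(a)] If $z\in N$ and $|z-y|<r(y)$, then $N$ is purely inseparable over $C(z)^h$.
\item[(b)] For each conjugate $\tau y$ of $y$ over $M$ there are $a_\tau,b_\tau\in C$ with $|a_\tau|=1$ and $|\tau y-a_\tau y-b_\tau|<r(y)$.
\end{enumerate}
Suppose first that $|\Omega^\times|\ne|C^\times|$. Then $FC$ is finite over some $C(u)$ with $|u|\notin|C^\times|$, so the torsion-free group $|N^\times|/|C^\times|$ is infinite cyclic. Let $|y|$ generate it; then $r(y)=|y|$. Lemma~\ref{lem:value} gives (a). For (b), take $b_\tau=0$ and let $a_\tau$ have the same residue as $\tau y/y$. Suppose next that $|\Omega^\times|=|C^\times|$. Then $N=C(y)^h$ for some $y$ by Lemma~\ref{lem:tower}. If $r(y)>0$, Lemma~\ref{lem:change} gives (a) and (b). If $r(y)=0$, then by \eqref{eq:move} every isometric $C$-automorphism fixes $y$, and hence $N$, so $z=x$ already works. This proves the claim.

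Choose a finite Galois extension $K'/K$ with $y\in F^hK'$. The group $G=\Gal(MK'/M)=\Gal(K'/K)$ has order prime to $e$. For $\tau\in G$ and $\lambda\in K'^\times$, let $\chi_\tau(\lambda)$ be the residue of $\tau\lambda/\lambda$. The characters $\chi_\tau$ are distinct. Otherwise some $\tau\in G$ of order $m>1$ would satisfy $|\tau\lambda-\lambda|<|\lambda|$ for all $\lambda\in K'^\times$. Since $|m|=1$, this would give $|\sum_{i<m}\tau^i\lambda|=|\lambda|$, which fails for $\lambda=\tau\mu-\mu\ne0$.

By linear independence of characters there is a $\lambda\in K'^\times$ such that $a=\sum_\tau\tau(\lambda)a_\tau$ has $|a|=|\lambda|$. Put
\[
z=\sum_{\tau\in G}\tau(\lambda y)\in M\cap N,\qquad b=\sum_{\tau\in G}\tau(\lambda)b_\tau .
\]
By (b) we have $|(z-b)/a-y|<r(y)$. By (a), $N$ is purely inseparable over $C(z)^h$.
\end{proof}

\section{Module categories over fields}\label{sec:fields}

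\subsection{The obstruction}
Let $E\in\SH(k)_{\ZZ[1/e]}$. For a morphism $f\colon Y\to X$ of $k$-schemes, the counit $f^*f_*\one\to\one$ defines a spectrum
\[
\Ob_E(Y/X)=\cofib\bigl(\Gamma(X,f_*\one\otimes E)\to\Gamma(Y,E)\bigr),
\]
on which $e$ is invertible. The base change maps make it a contravariant functor of the arrow $Y\to X$, and $\Ob_E(X/X)=0$. It depends only on $f$ and on the pullback of $E$ to $X$. In particular, it is unchanged if we replace $k$ by a larger field over which $X$ is defined. We usually omit $E$; a vanishing statement is then meant for all $E$.

\begin{lemma}\label{lem:ob}
The functor $\Ob$ has the following properties.
\begin{enumerate}
\item $X'\mapsto\Ob(Y\times_XX'/X')$ is a Nisnevich sheaf on \'etale $X$-schemes.
\item If $f$ factors through a morphism $g\colon X'\to X$ as in \textup{(S3)}, then $\Ob(Y/X)\simeq\Ob(Y/X')$.
\item If $f$ is a cofiltered limit of morphisms $f_i\colon Y_i\to X_i$, with affine transition maps, then $\colim\Ob(Y_i/X_i)\simeq\Ob(Y/X)$.
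\item If $h\colon Y'\to Y$ is as in \textup{(S5)} and $Y$ is Noetherian of finite dimension, then $d^2$ kills the kernel of $\pi_*\Ob(Y/X)\to\pi_*\Ob(Y'/X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (S1). Part (2) is (S3), applied to the direct image of $\one_Y$ on $X'$.

For (3), let $B_i\in\SH(X_i)$ be a system with transition maps $B_i|_{X_j}\to B_j$, and put $B=\colim B_i|_X$. Let $W$ be a smooth $X$-scheme, with compatible models $W_i$ over the $X_i$. By (S2) and compactness of $\one$,
\[
\Gamma(W,B)\simeq\colim\Gamma(W_i,B_i).
\]
For $B_i=f_{i*}\one$ the right side is $\colim\Gamma(W_i\times_{X_i}Y_i,\one)\simeq\Gamma(W,f_*\one)$, and likewise after twisting by powers of $\TT$. So $B\simeq f_*\one$ by (S1). Taking instead $B_i=f_{i*}\one\otimes E$ and $W=X$ now handles the first term of $\Ob$, and (S2) handles the second.

For (4), consider the exact functor $B\mapsto\cofib(\Gamma(X,f_*B\otimes E)\to\Gamma(Y,B\otimes E))$ on $\SH(Y)$. By (S3) it sends $\one\to h_*\one$ to $\Ob(Y/X)\to\Ob(Y'/X)$. Now apply (S5).
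\end{proof}

\begin{lemma}\label{lem:generic}
Let $K$ be a perfect extension of $k$ and let $d\ge0$. Suppose that $\Ob(L/k)=0$ for every finitely generated $L/K$ of transcendence degree less than $d$. Then $\Ob(U/k)\simeq\Ob(K(U)/k)$ for every connected smooth $K$-scheme $U$ of dimension at most $d$. If $d\ge1$, then $\Ob(K(z)/k)=0$ for an indeterminate $z$.
\end{lemma}

\begin{proof}
Let $\rho\colon\Spec K\to\Spec k$ be the projection. For $P\in\SH(K)$ put
\[
\Theta_E(P)=\cofib\bigl(\Gamma(k,\rho_*\uHom(P,\one)\otimes E)\to\map(P,\rho^*E)\bigr).
\]
This is exact in $P$, and we have $\Theta_E(\Sigma^\infty_\TT U_+)=\Ob_E(U/k)$ and $\Theta_E(\TT\otimes P)\simeq\Theta_{\TT^{-1}\otimes E}(P)$. By induction on $d$, each $\Theta_E$ thus vanishes on $\TT^{\otimes c}\otimes\Sigma^\infty_\TT Z_+$ whenever $Z$ is smooth over $K$ of dimension less than $d$.

Let $U'\subseteq U$ be a dense open subscheme. As $K$ is perfect, we can pass from $U$ to $U'$ by successively removing finitely many smooth closed subschemes of dimension less than $d$ with trivial normal bundles. By (S4), $\Ob(U/k)\simeq\Ob(U'/k)$. The first claim follows from Lemma~\ref{lem:ob}(3) by taking the limit over affine $U'$. If $d\ge1$, it gives $\Ob(K(z)/k)\simeq\Ob(\mathbf{A}^1_K/k)\simeq\Ob(K/k)=0$.
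\end{proof}

\subsection{Localization at valuations}
We will prove the following statement by induction on $n$. It is essential that the ground field varies.
\begin{enumerate}
\item[$(\mathrm{H}_n)$] For every field $k$, every extension $L/k$ of transcendence degree at most $n$, and every $k$-subalgebra $A\subseteq L$, we have $\Ob(L/A)=0$.
\end{enumerate}

\begin{proposition}\label{prop:local}
Assume $(\mathrm{H}_{n-1})$, and let $L/k$ have transcendence degree $n\geq1$. The following are equivalent.
\begin{enumerate}
\item $\Ob(L/k)=0$.
\item $\Ob(L/A)=0$ for every $k$-subalgebra $A\subseteq L$.
\item $\Ob(L^h/V^h)=0$ for every valuation ring $k\subseteq V\subsetneq L$ of $L$, where $L^h$ is the henselization at $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with two consequences of $(\mathrm{H}_{n-1})$.

First, let $X$ be an integral $k$-scheme of finite type with a dominant $k$-morphism $\Spec L\to X$. By Lemma~\ref{lem:ob}, there is a Zariski sheaf on $X$ with value $\Ob(L/U)$ on each nonempty open $U$ and with stalks $\Ob(L/\mathscr{O}_{X,x})$. If $x$ is not closed, some $t\in\mathscr{O}_{X,x}$ has residue transcendental over $k$. Then $\mathscr{O}_{X,x}$ contains the field $k(t)$, and the stalk vanishes by $(\mathrm{H}_{n-1})$ over $k(t)$. Every section of a homotopy sheaf is therefore supported at finitely many closed points. So the homotopy sheaves are direct sums of skyscraper sheaves, and the descent spectral sequence gives
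\begin{equation}\label{eq:sum}
\pi_*\Ob(L/X)\cong\bigoplus_{x\in X\text{ closed}}\pi_*\Ob(L/\mathscr{O}_{X,x}).
\end{equation}

Second, let $V$ be as in (3). It has finite rank, so its maximal ideal $\mathfrak{m}$ is the radical of $(t)$ for some $t\neq0$. A nonzero polynomial in $t$ over $k$ is a power of $t$ times a unit of $V$. Thus $t$ is transcendental and $k(t)\subseteq V[1/t]$. The ring $V^h$ is a filtered colimit of \'etale $V$-algebras $B$ with $B/\mathfrak{m}B=V/\mathfrak{m}$, and $L\otimes_VV^h=L^h$. By parts (1) and (3) of Lemma~\ref{lem:ob}, the square
\[
\begin{array}{ccc}
\Ob(L/V)&\longrightarrow&\Ob(L/V[1/t])\\
\downarrow&&\downarrow\\
\Ob(L^h/V^h)&\longrightarrow&\Ob(L^h/V^h[1/t])
\end{array}
\]
is Cartesian. Its right column vanishes by $(\mathrm{H}_{n-1})$ over $k(t)$. Hence
\begin{equation}\label{eq:hens}
\Ob(L/V)\simeq\Ob(L^h/V^h).
\end{equation}

(1)$\Rightarrow$(2). By Lemma~\ref{lem:ob}(3) we may assume that $A$ is finitely generated. Let $X$ be a projective closure of $\Spec A$, however singular. Then $\Ob(L/X)\simeq\Ob(L/k)=0$ by Lemma~\ref{lem:ob}(2). So all the summands in \eqref{eq:sum} vanish, and \eqref{eq:sum} for $\Spec A$ gives $\Ob(L/A)=0$.

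(2)$\Rightarrow$(3). This is \eqref{eq:hens}.

(3)$\Rightarrow$(1). Suppose that $\alpha\in\pi_i\Ob(L/k)$ is nonzero. By Lemma~\ref{lem:ob}(3) and Zorn's lemma, there is a maximal $k$-subalgebra $V\subseteq L$ such that $\alpha$ stays nonzero in $\pi_i\Ob(L/V)$. We have $V\ne L$. By (3) and \eqref{eq:hens}, $V$ is not a valuation ring of $L$, so there is an $s\in L^\times$ with $s,s^{-1}\notin V$. By maximality $\alpha$ vanishes over $V[s]$ and $V[s^{-1}]$. It then vanishes over $A[s]$ and $A[s^{-1}]$ for some finitely generated $A\subseteq V$. The spectra of these two rings form an open cover of the closure $X\subseteq\mathbf{P}^1_A$ of the $L$-point $[1:s]$. By \eqref{eq:sum}, $\alpha$ vanishes in $\pi_i\Ob(L/X)$, which equals $\pi_i\Ob(L/A)$ by Lemma~\ref{lem:ob}(2). So $\alpha$ vanishes over $V$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:vanish}
The statement $(\mathrm{H}_n)$ holds for all $n\ge0$.
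\end{proposition}

\begin{proof}
If $n=0$, then $A$ is a field and $L$ is a filtered union of finite extensions $L'/A$. We have $\Ob(L'/A)\simeq\Ob(L'/L')=0$, and so $\Ob(L/A)=0$, by parts (2) and (3) of Lemma~\ref{lem:ob}. Now assume $(\mathrm{H}_{n-1})$, and let $L/k$ have transcendence degree $n\ge1$. By Proposition~\ref{prop:local} it suffices to show that $\Ob(L/k)=0$.

Suppose first that $L$ is a prime-to-$e$ field. We check condition (3) of Proposition~\ref{prop:local}. Given $V$, let $K$ be the field that Proposition~\ref{prop:ruled} provides for $M=L^h$. By Lemma~\ref{lem:ob}(3), any class in $\pi_*\Ob(L^h/V^h)$ comes from a finitely generated subfield of $L^h$ with its induced valuation ring. It therefore comes from $\Ob(K(z)^h/W^h)$ for some $z$, where $W=V^h\cap K(z)$. Here $W\neq K(z)$, because $L^h$ is algebraic over $K(z)$. By $(\mathrm{H}_{n-1})$ and Lemma~\ref{lem:generic} with $d=1$, we have $\Ob(K(z)/k)=0$. Proposition~\ref{prop:local}, applied to $K(z)$, then gives $\Ob(K(z)^h/W^h)=0$. So the class is zero, as required.

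This settles characteristic zero. In characteristic $p$, let $\alpha\in\pi_i\Ob(L/k)$ and let $\ell\ne p$ be a prime. Let $L_\ell$ be the fixed field, in an algebraic closure $\overline{L}$, of an $\ell$-Sylow subgroup of $\mathrm{Aut}(\overline{L}/L)$. It is a prime-to-$e$ field, so $\Ob(L_\ell/k)=0$. Hence $\alpha$ vanishes in $\pi_i\Ob(L'/k)$ for some finite subextension $L'/L$ of $L_\ell/L$. This is a tower of simple extensions of degrees prime to $\ell$. By Lemma~\ref{lem:ob}(4), $\alpha$ has finite order prime to $\ell$. As $\ell\neq p$ was arbitrary, the order of $\alpha$ is a power of $p$, and so $\alpha=0$.
\end{proof}

\subsection{Proof of the theorems}\label{ss:end}

\begin{proof}[Proof of Theorems~\ref{thm:dual} and~\ref{thm:main}]
Let $U$ be smooth over $k$, and let $K$ be the perfect closure of $k$. Proposition~\ref{prop:vanish} and Lemma~\ref{lem:generic}, applied to the components of $U_K$, give $\Ob(U_K/k)=0$. If $K\ne k$, then $U_K$ is the limit of the schemes $U_{k'}$ with $k'/k$ finite and purely inseparable. Each $U_{k'}\to U$ is a composite of morphisms as in (S5) of degree $p$. Since $p$ is invertible on $\Ob$, parts (3) and (4) of Lemma~\ref{lem:ob} show that $\pi_*\Ob(U/k)$ injects into $\pi_*\Ob(U_K/k)$. In all cases $\Ob(U/k)=0$. Theorem~\ref{thm:dual} now follows from Lemma~\ref{lem:criterion}, and Theorem~\ref{thm:main} from Proposition~\ref{prop:formal}.
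\end{proof}

\end{document}
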